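# Heteronuclear Efimov resonances and recombination minima to all orders in the range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the three-atom resonances and recombination minima of two identical bosons and a third atom to all orders in short-range effective field theory. All two-body partial waves and all three-body contact interactions are included. The two sets of features are the zeros of two determinants built from the same pair of matrices. One matrix holds the short-distance physics and is a power series in the inverse interspecies scattering length. The other is an explicit Cauchy matrix fixed by two-body data. The result gives closed forms for the universal slopes at next-to-leading order, derives two relations that had only been observed numerically, and supplies the higher orders. It also shows that the half-period relation between minima and resonances is first broken at a fractional order. For $^6$Li-Cs-Cs this order is 2.72, and the correction is 166 times larger at a minimum than at a resonance with the same magnitude of the scattering length.

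*Keywords:* few-body systems, Efimov effect, effective field theory

## I. Introduction

Three atoms with resonant pair interactions show discrete scale invariance [1,2]. In a mixture of heavy bosons and light atoms the scaling factor $\lambda=e^{\pi/s_0}$ is small enough for several consecutive loss resonances to be observed [3]. The zero-range theory of such mixtures was worked out by Helfrich, Hammer and Petrov [4]. The observed features lie at moderate scattering lengths, so corrections to that theory matter.

Effective field theory (EFT) organizes these corrections [5]. For identical bosons, a second three-body parameter is needed at next-to-leading order (NLO) when the scattering length is varied [6], and the Efimov parameter then runs logarithmically [7]. Acharya, Ji and Platter [8] treated two bosons of mass $m_2$ and an atom of mass $m_1$ with a large interspecies scattering length $a\equiv a_{12}$. They found

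$$
a_i^{(n)}=\lambda^n\theta_i\kappa_*^{-1}+(J_i-n\sigma)\,r_0+(Y_i-n\bar\sigma)\,a_{22}. \tag{1}
$$

Here $r_0$ is the interspecies effective range and $a_{22}$ is the intraspecies scattering length. The label $i=-,0,*$ denotes three-atom resonances, recombination minima and atom-dimer resonances. The coefficients were obtained numerically. The relations $J_0-J_-=\sigma/2$ and $Y_0-Y_-=\bar\sigma/2$ were noticed but not derived.

Second-order corrections have been computed numerically for identical bosons [9]. Analytic work has concerned the zero-range problem, which was solved at zero energy in Refs. [10,11] and expanded about that energy in Ref. [12]. Grießhammer and Birse showed that three-body forces can enter at non-integer orders [13]. We know of no relation for heteronuclear features beyond NLO.

In this paper we extend Eq. (1) to all orders for the two features at zero energy, $i=-$ and $i=0$. The main result is Eq. (19), and its first terms are given in Eq. (22). We take the Mellin–Barnes representation from Gogolin, Mora and Egger [11]. Solutions with a running exponent are familiar from two-body quantum-defect theory [14]. We match momentum regions by the standard method of Ref. [15]. All statements hold order by order in the EFT expansion, whose convergence we do not claim.

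## II. Effective field theory

Let $g=1/a$ and $\delta=m_1/m_2$. We scale the pair momentum $\mathbf k$ and the spectator momentum $\mathbf q$ so that the kinetic energy is $(k^2+q^2)/2\mu$, with $\mu=m_1m_2/(m_1+m_2)$. The kinematic angles $\phi$ and $\beta$ are given by $\sin\phi=1/(1+\delta)$ and $\beta=\pi/4-\phi/2$. The scaled intraspecies scattering length and effective range are $b=a_{22}/(2\sin\beta)$ and $r_b=r_{22}/(2\sin\beta)$.

A channel $c$ specifies a pair, 12 or 22, and its angular momentum $\ell$. At zero energy and zero total angular momentum, the Skorniakov–Ter-Martirosian equation is

$$
\psi_c(q)=\sum_{c'}\int_0^\Lambda\frac{dq'}{q'}\left[K_{cc'}(q'/q)+H_{cc'}(q,q')\right]f_{c'}(q'),\qquad f_c=\tau_c\psi_c, \tag{2}
$$

$$
\tau_c(q)=\left.\frac{q^{2\ell+1}}{k^{2\ell+1}(\cot\delta_c-i)}\right|_{k=iq}. \tag{3}
$$

Here $\delta_c$ is the phase shift, and in the $s$ waves $f_c/q^2$ is the usual spectator function. We keep any finite number of channels. The three-body force $H$ is an arbitrary symmetric polynomial kernel, odd in $q$ and in $q'$. All couplings may be analytic functions of $g$. The cutoff lies below any deep two-body pole, and we use units with $\Lambda=1$.

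We label the interspecies and intraspecies $s$ waves by $c=1,2$ and the interspecies $p$ wave by $P$. Then

$$
\tau_1^{-1}=1-\frac gq-\frac{r_0}{2}q+v_2q^3+\dots,\quad
\tau_2=-bq-b^2q^2-\left(b^3-\tfrac12b^2r_b\right)q^3+\dots,\quad
\tau_P=-v_Pq^3+\dots \tag{4}
$$

where $v_2$ is the shape parameter and $v_P$ is the scattering volume. Every $\tau_c$ with $c\ne1$ is a power series that vanishes at $q=0$.

The exchange kernel is

$$
K_{cc'}=\frac{n_{cc'}\,qq'}{2\pi^2\cos\theta}\int d\Omega'\,\frac{\mathcal Y_\ell\,\mathcal Y'_{\ell'}}{q^2+q'^2+2\sin\theta\;\mathbf q\cdot\mathbf q'}. \tag{5}
$$

Here $\mathcal Y_\ell=\sqrt{2\ell+1}\,(k/q)^\ell P_\ell(\hat{\mathbf k}\cdot\hat{\mathbf q})$ with $\mathbf k=(\mathbf q'+\mathbf q\sin\theta)/\cos\theta$, and $\mathcal Y'$ has $\mathbf q\leftrightarrow\mathbf q'$. Between two 12 channels, $\theta=\phi$ and $n_{cc'}=1$. Between a 12 and a 22 channel, $\theta=\beta$ and $n_{cc'}=\pm\sqrt2$, with the plus sign for $s$ waves. Two 22 channels are not coupled directly.

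The kernel is symmetric. Projection onto angular momentum $\ell$ produces $q^\ell$ times an even series, so $K(x)$ has expansions in positive odd powers of $x$ at small $x$ and of $1/x$ at large $x$. Its symbol $\hat K(\nu)=\int_0^\infty dx\,x^{\nu-1}K(x)$ therefore has only simple poles, at the odd integers. It decays exponentially along vertical lines, because $K$ is analytic in a sector. With

$$
I_\theta(\nu)=\frac{2\sin\theta\nu}{\nu\cos(\pi\nu/2)\sin2\theta},\qquad T=1-I_\phi,\qquad W=I_\beta, \tag{6}
$$

one has $\hat K_{11}=I_\phi$, $\hat K_{12}=\sqrt2\,W$ and

$$
\hat K_{P1}(\nu)\equiv P(\nu)=-\frac{\sqrt3}{\sin2\phi}\left[\cos2\phi\;I_\phi(\nu)+I_\phi(\nu+2)\right].
$$

We first set $H$ and the cutoff aside; they return in Sec. III D. Writing $f_1=\int\frac{d\nu}{2\pi i}\,q^\nu\hat f(\nu)$ and eliminating the other channels by iteration gives

$$
T(\nu)\hat f(\nu)=g\hat f(\nu+1)+\sum_{m\ge1}u_m(\nu)\hat f(\nu-m). \tag{7}
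$$

The first coefficients are

$$
\begin{aligned}
u_1&=\tfrac12r_0-2b\,W(\nu)W(\nu-1),\qquad u_2=-2b^2\,W(\nu)W(\nu-2),\\
u_3&=-v_2-(2b^3-b^2r_b)\,W(\nu)W(\nu-3)-v_P\,P(-\nu)P(\nu-3).
\end{aligned} \tag{8}
$$

Two properties hold for every $m$. First, each term of $u_m$ is a product of symbols $\hat K(\nu-l)$ with *distinct* $l$ between $0$ and $m$, since each $\tau_c$ raises the power of $q$. Second, $u_m(m-\nu)=u_m(\nu)$, since the kernel is symmetric.

We also need the zeros of $T$. The entire function $\cos(\pi\nu/2)T(\nu)$ is negative at $\nu=0$ and positive far up the imaginary axis. At $\nu=2k$ with $k\ge1$ it equals $(-1)^k-\sin(2k\phi)/(k\sin2\phi)$, which has the sign $(-1)^k$. By Rouché's theorem it has $2N$ zeros in $|\mathrm{Re}\,\nu|<2N$ for large $N$. All its zeros are therefore simple and lie at $\pm z_j$, with

$$
z_0=is_0,\qquad z_j=s_j\in(2j,\,2j+2)\quad(j\ge1). \tag{9}
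$$

We make two generic assumptions.

1. No $s_i+s_j$ with $i,j\geq1$ is an integer, and neither is $s_i-s_j$ for $i\neq j$. The $s_j$ are analytic in $\phi$, and $s_j\simeq2j+(8j/\pi)(\pi/2-\phi)$ near $\phi=\pi/2$. Only countably many mass ratios are therefore excluded.
2. At $g=0$, Eq. (2) has no nonzero solution that is free of all the powers $q^{-z_j}$ at small $q$. This excludes an accidental three-body state at zero energy exactly on resonance.

## III. Corrections to recombination features

We solve Eq. (2) in the soft region $q\sim|g|$ and in the hard region $q\sim\Lambda$, and match the two solutions in between. Integrals that diverge outside a region are defined by analytic continuation. We call the set $z+\mathbb Z$ the *class* of $z$.

### A. Running exponents

For each zero $z=\pm z_j$ we look for a solution

$$
F_\nu(q)=q^\nu\sum_{k\in\mathbb Z}c_k\,(q/g)^k,\qquad c_0=1,\qquad \nu=z+O(g).
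$$

Equation (7) becomes

$$
T(\nu+k)\,c_k=c_{k+1}+\sum_m g^m u_m(\nu+k)\,c_{k-m}. \tag{10}
$$

For $k\ne0$ we can divide by $T(\nu+k)$ and iterate. This gives power series $c_k$, with $c_k=O(g^k)$ for $k>0$. The equation for $k=0$ then reads

$$
T(\nu)=\Sigma(\nu)=\sum_{n\geq1}g^n\Sigma_n(\nu). \tag{11}
$$

The function $\Sigma$ is a sum over walks on the integers that leave $0$ and end at their first return. A step down by one has weight $1$. A step up by $m$ to the site $k$ has weight $g^mu_m(\nu+k)$. Each intermediate site $k$ has weight $1/T(\nu+k)$. Only finitely many walks contribute at each order.

Reversing and reflecting the walks shows that $\Sigma$ is even. The roots of Eq. (11) thus come in pairs $\pm\nu_j(g)$, with $\nu_j(0)=z_j$. We write $\nu_0=is(g)$, where $s$ is real. **The exponents $\nu_j(g)$ depend only on the mass ratio and the two-body phase shifts.**

Any solution made of terms $q^{z+k}\ln^lq$ is a multiple of $F_\nu$. Indeed, $T(q\partial_q)$ is invertible on the terms with $k\ne0$ and has a one-dimensional kernel for $k=0$. The solution is therefore fixed, order by order, by the coefficient of $q^z$.

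### B. Three-atom resonance

Equation (7) is solved by $\hat f=|g|^{-\nu}C(\nu)\,\omega(\nu)$ if $\omega(\nu+1)=\mathrm{sgn}(g)\,\omega(\nu)$ and

$$
C(\nu+1)=T(\nu)C(\nu)-\sum_mg^mu_m(\nu)\,C(\nu-m). \tag{12}
$$

The Appendix constructs a solution $C=C_0+gC_1+\dots$, the same for both signs of $g$, with four properties.

- **(a)** At an integer $p$, $C$ has a pole of order at most $\lfloor p/2\rfloor$, where a negative order means a zero. For $C_0$ this order is exact.
- **(b)** All other poles of $C_n$ lie at $-z_j+k$ with $k\le n$. Away from the integers, $C_0$ has only simple poles at $-z_j-k$ and simple zeros at $z_j+1+k$, with $k\ge0$.
- **(c)** Each $C_n$ is polynomially bounded along vertical lines.
- **(d)** $C(\nu_j+k)=C(\nu_j)\,c_k$, which is $O(g^k)$ for $k>0$.

The bound in (a) carries over to the amplitudes $\hat f_c$ of the other channels. These contain $\hat f(\nu-m)$ times symbols at distinct points between $\nu-m$ and $\nu-1$. The range from $p-m$ to $p-1$ contains $\lfloor p/2\rfloor-\lfloor(p-m)/2\rfloor$ odd integers, which gives the same bound.

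We normalize the solutions of Sec. III A as

$$
F_{+j}=C(\nu_j)\,F_{\nu_j},\qquad F_{-j}=-\pi\,\big(\mathrm{Res}_{-z_j}C\big)\,F_{-\nu_j}.
$$

Both prefactors are power series in $g$ that do not vanish at $g=0$.

A three-atom resonance is a solution of Eq. (2) with $g<0$ and $f=O(q^2)$ at small $q$. Consider

$$
\Phi_i^-(q)=|g|^{\nu_i}\int\frac{d\nu}{2\pi i}\left(\frac q{|g|}\right)^{\nu}C(\nu)\,\omega_i^-(\nu),\qquad \omega_i^-=\frac{\pi}{\sin\pi(\nu-\nu_i)}. \tag{13}
$$

The contour leaves the integer poles on its right and all other poles on its left. By (b) and (d), such a contour exists at each order in $g$. By (c), the integral converges exponentially.

By (a), the integer poles begin at $\nu=2$, so $\Phi_i^-=O(q^2)$. Property (a) also shows that all the moments $\int dq\,q^{2l}f_c=\hat f_c(-2l-1)$ vanish. Hence $\hat K\hat f$ has no poles at negative integers, and $\Phi_i^-$ solves the soft integral equation.

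These are all the soft solutions. At leading order, any solution has the form $|g|^{-\nu}C_0\,\omega$. Regularity at small $q$ and power growth at large $q$ allow $\omega$ only simple poles, in the classes $+z_i$. The function $\omega$ decays at $\pm i\infty$, because $f$ is analytic in a sector. By Liouville's theorem, $\omega$ is a combination of the $\omega_i^-$. Subtracting the corresponding $\Phi^-_i$ and repeating the argument covers each higher order.

For $q\gg|g|$ we close the contour to the left. By (d), the poles of $\omega_i^-$ give $F_{+i}$. The residues of $C$ in the class $-z_j$ form a solution in that class, and so are proportional to $F_{-j}$. The factor $\omega_i^-$ acts on them as $\omega_i^-(q\partial_q)$, which multiplies them by $\omega_i^-(-\nu_j)$. Thus

$$
\Phi_i^-\simeq F_{+i}+\sum_j\mathsf G_{ji}F_{-j},\qquad
\mathsf G_{ij}=\frac{|g|^{\nu_i+\nu_j}}{\sin\pi(\nu_i+\nu_j)}. \tag{14}
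$$

All range corrections in the soft region have been absorbed into the exponents and the normalization of the $F_{\pm j}$.

### C. Recombination minimum

For $g>0$, the recombination amplitude is the residue of the three-atom scattering state at the dimer pole. At a minimum this residue vanishes. Then $f$ is analytic around the positive $q$ axis, and $\omega$ must again decay at $\pm i\infty$.

The incoming wave gives $\psi\sim1/q$, so $f$ tends to a constant at small $q$. The periodic function $\omega$ may therefore have an additional simple pole at the integers. Liouville's theorem now gives the basis

$$
\omega_i^+=\frac{\pi\sin\pi\nu_i}{\sin\pi\nu\;\sin\pi(\nu-\nu_i)}. \tag{15}
$$

We define $\Phi_i^+$ by Eq. (13) with $\omega_i^+$ in place of $\omega_i^-$, and with the contour passing to the left of $\nu=-1$.

We must check that $\Phi_i^+$ has the physical incoming wave. All pole orders at the integers have risen by one. Hence $\hat f_c(-1)$ and $\hat f_c(-2)$ are finite, while $\hat f_c(p)=0$ for $p\le-3$. The pole of $\hat K$ at $\nu=-1$ then produces exactly the source that a term $-\hat f_c(-1)\,\delta(q)$ in $f_c$ would produce. With this term included, all the moments again vanish.

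For $\ell>0$ we have $\tau_c=O(q^3)$, so $\hat f_c(-1)=\hat f_c(-2)=0$. For the two $s$ waves we evaluate $\tau_c^{-1}f_c=\psi_c$ at $\nu=-2$, where $I_\theta=-1$ for every $\theta$. This gives

$$
g\hat f_1(-1)=2\hat f_1(-2)+\sqrt2\,\hat f_2(-2)=\sqrt2\,\hat f_2(-1)/b .
$$

The source strengths of the two pairs are thus proportional to their scattering lengths, with $\sqrt2$ coming from the symmetric normalization. This is the source of a constant incoming wave.

Closing the contour as before, and using $\omega_i^+(-\nu_j)=-\omega_i^-(-\nu_j)\sin\pi\nu_i/\sin\pi\nu_j$, we obtain

$$
\Phi_i^+\simeq F_{+i}-\sum_j\left(\mathsf D^{-1}\mathsf G\,\mathsf D\right)_{ji}F_{-j},\qquad \mathsf D=\mathrm{diag}(\sin\pi\nu_j). \tag{16}
$$

### D. Short distances and matching

In the hard region we expand Eq. (2), with $H$ and the cutoff, in powers of $g$ at fixed $q$. The behavior at small $q$ is given by the poles of the Mellin transform, which lie in the classes $\pm z_j$ and at the integers. By Sec. III A,

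$$
f\simeq\sum_j\left(A_jF_{+j}+B_jF_{-j}\right)+f_{\rm reg}, \tag{17}
$$

where $f_{\rm reg}$ collects the terms $q^p\ln^lq$ with integer $p$.

Only $p\ge2$ occurs in $f_{\rm reg}$, at every order in $g$. To see this, let $d_f(p)$ and $d_\psi(p)$ be the pole orders of $\hat f$ and $\hat\psi$ at $p$. They obey three rules:

- The kernel $K+H$ creates poles only at positive odd $p$, where it raises the order by at most one.
- A factor $\tau_c$ with $c\ne1$, or a range term of $\tau_1^{-1}$, shifts $p$ upward.
- The term $g/q$ shifts $p$ down by one, and division by $T$ lowers the order by one at odd $p$.

By induction on the order in $g$ and on $p$, there are no poles at $p<0$, and $d_f\le\lfloor p/2\rfloor$ and $d_\psi\le\lceil p/2\rceil$ for $p\ge0$. In particular $d_f(0)=d_f(1)=0$.

At $g=0$, Eq. (2) is a Wiener–Hopf equation in $\ln q$ with symbol $T$, plus a compact perturbation. Admitting the powers $q^{+z_j}$ and excluding $q^{-z_j}$ selects a contour that is symmetric under $\nu\to-\nu$. Since $T$ is even, its winding number on this contour is zero, and so is the index [16]. By assumption 2 the operator is invertible.

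Now prescribe the $B_j$. At each order in $g$ we subtract the finitely many terms of Eq. (17) that are too singular at $q=0$ and invert the operator on the remainder. This determines a unique solution, with

$$
A=\mathsf M(g)\,B. \tag{18}
$$

The entries of $\mathsf M$ are power series in $g$, and they are the same on both sides of the Feshbach resonance.

The matrix $\mathsf M$ is symmetric. For two solutions $f$ and $\tilde f$, define the flux through $q_0$ by

$$
\langle f,\tilde f\rangle=\int_{q<q_0}\frac{dq}{q}\int_{q'>q_0}\frac{dq'}{q'}\left[f(q)K\tilde f(q')-\tilde f(q)Kf(q')\right],
$$

with $K+H$ in place of $K$ in the hard region. The symmetry of the kernel makes the flux independent of $q_0$. In the matching region only the pairings $w_j=\langle F_{+j},F_{-j}\rangle$ can contribute, and $w_j\ne0$ because $T'(z_j)\ne0$. Taking $q_0\to0$ gives $\langle\Phi_i^-,\Phi_j^-\rangle=0$. Since $\mathsf G$ is symmetric, all the $w_j$ are equal. Taking $q_0\to\Lambda$ shows that the flux of two hard solutions vanishes. Hence $\mathsf M_{ij}=\mathsf M_{ji}$.

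It remains to join the regions. For hard $q$, soft loop momenta enter only through the moments of the soft solution, and these vanish. For soft $q$, hard loop momenta give a source that is a series in odd powers of $q$. This is the source that generates $f_{\rm reg}$. Since $f_{\rm reg}$ is regular at $q=0$ and has no dimer pole, it solves the soft equation with that source as it stands. The rest of the soft solution is $\sum_iA_i\Phi_i^\mp$. Equations (14) and (16) then require $B=\mathsf GA$ at a resonance and $B=-\mathsf D^{-1}\mathsf G\mathsf DA$ at a minimum.

## IV. Universal relations

Combining these conditions with Eq. (18) gives our main result:

$$
\boxed{\;
\begin{aligned}
\det\left[1-\mathsf M\,\mathsf G\right]&=0&&\text{at }a=a_-^{(n)},\\
\det\left[1+\mathsf M\,\mathsf D^{-1}\mathsf G\,\mathsf D\right]&=0&&\text{at }a=a_0^{(n)}.
\end{aligned}\;} \tag{19}
$$

The matrices $\mathsf G$ and $\mathsf D$ are explicit functions of the exponents in Eq. (11). All three-body parameters reside in the one symmetric power series $\mathsf M(1/a)$. Each row or column $j\ge1$ of $\mathsf G$ carries a factor $|g|^{s_j}$, so only a finite block contributes at any order.

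We now expand Eq. (19) for real couplings. Both $\Phi_0^-$ and the hard solution with $B_j=\delta_{j0}$ are unique up to a factor, so each is proportional to a real function. They are therefore standing waves in the Efimov channel, and

$$
\mathsf M_{00}\mathsf G_{00}=e^{2i\vartheta},\qquad \vartheta=s(g)\ln|g|+\Theta(g),
$$

with $\Theta$ a real power series. Their mutual flux is proportional to $1-\mathsf M_{00}\mathsf G_{00}-\mathsf M_{10}\mathsf G_{10}-\dots$. The contributions of the different channels to it are real up to one common phase. It follows that $\mathsf M_{10}\mathsf G_{10}=-ie^{i\vartheta}\,\xi\,|g|^{\nu_1}$, with $\xi$ a real power series.

The remaining terms of the determinants are of order $|g|^{2s_1}$ or $|g|^{s_2}$. By Eq. (9), both lie beyond fourth order. The two conditions become

$$
\sin\vartheta=\xi\,|g|^{\nu_1}\quad(g<0),\qquad\qquad \cos\vartheta=-R\,\xi\,|g|^{\nu_1}\quad(g>0), \tag{20}
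$$

$$
R=\frac12\left(\frac{\sinh\pi s}{\sin\pi\nu_1}-\frac{\sin\pi\nu_1}{\sinh\pi s}\right). \tag{21}
$$

We define $\pi/s=\ln\lambda-\sum_k\sigma_kg^k$, $\;\Theta/s=\ln\bar a+\sum_k\chi_kg^k$ and $\zeta=-\xi/s$. Solving Eq. (20) gives

$$
\boxed{\;\ln\frac{|a|}{\bar a\,\lambda^{x}}=\sum_{k=1}^{3}\frac{\chi_k-x\,\sigma_k}{a^k}+(-1)^n\,\frac{R_i\,\zeta}{|a|^{\nu_1}}+O(a^{-4})\;} \tag{22}
$$

where the remainder may contain logarithms. For $a_-^{(n)}$ we have $x=n$ and $R_-=1$. For $a_0^{(n)}$ we have $x=n-\tfrac12$ and $R_0=R$. The $\sigma_k$ and $R$ are universal. The three-body parameters $\bar a$, $\chi_k$ and $\zeta$ are shared by the two kinds of feature.

The universal coefficients follow from Eq. (11). Write $T_k=T(k+is)$, $W_k=W(k+is)$ and $u_{m,k}=u_m(k+is)$. The two walks of first order and the five walks of second order give

$$
\Sigma_1=2\,\mathrm{Re}\,\frac{u_{1,1}}{T_1},\qquad
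\Sigma_2=2\,\mathrm{Re}\left[\frac{u_{1,1}u_{1,2}}{T_1^2T_2}+\frac{u_{2,2}}{T_1T_2}\right]+\frac{u_{2,1}}{|T_1|^2}. \tag{23}
$$

Let $t(s)=T(is)$, and let primes denote derivatives with respect to $s$ at $s_0$. Then

$$
t'=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}2-\phi\coth\phi s_0 .
$$

The exponent $s=s_0+s^{(1)}g+s^{(2)}g^2+\dots$ has the coefficients

$$
s^{(1)}=\frac{\Sigma_1}{t'},\qquad s^{(2)}=\frac{\Sigma_2+\Sigma_1's^{(1)}-\tfrac12t''\,(s^{(1)})^2}{t'}, \tag{24}
$$

and

$$
\sigma_1=\frac{\pi s^{(1)}}{s_0^2},\qquad \sigma_2=\frac{\pi}{s_0^2}\left[s^{(2)}-\frac{(s^{(1)})^2}{s_0}\right]. \tag{25}
$$

The same rule gives $\sigma_3$, where $r_{22}$, $v_2$ and $v_P$ first appear through Eq. (8).

At NLO, Eq. (22) reads $a=\pm\bar a\lambda^x+\chi_1-x\sigma_1$. This is Eq. (1), with $\sigma_1=\sigma r_0+\bar\sigma a_{22}$ and

$$
\sigma=\frac{\pi}{s_0^2\,t'}\,\mathrm{Re}\,\frac1{T_1},\qquad
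\bar\sigma=-\frac{2\pi\,W_0}{s_0^2\,t'\sin\beta}\,\mathrm{Re}\,\frac{W_1}{T_1}. \tag{26}
$$

The corresponding expressions in the appendix of Ref. [8] contain numerically fitted constants, which Eq. (26) eliminates. Setting $x=n-\frac12$ proves the two empirical relations

$$
J_0-J_-=\sigma/2,\qquad Y_0-Y_-=\bar\sigma/2 .
$$

Table I gives values for two mixtures. The entries for $\sigma$ and $\bar\sigma$ agree with the numerical results of Ref. [8] in every digit quoted there.

**Table I.** Universal numbers at $g=0$, evaluated by hand from Eqs. (6), (21) and (23)–(26). The second-order slope is $\sigma_2=\sigma_{rr}r_0^2+\sigma_{ra}r_0a_{22}+\sigma_{aa}a_{22}^2$.

| System | $\delta$ | $s_0$ | $\sigma$ | $\bar\sigma$ | $\sigma_{rr}$ | $\sigma_{ra}$ | $\sigma_{aa}$ | $s_1$ | $R$ |
|---|---|---|---|---|---|---|---|---|---|
| $^6$Li-Cs-Cs | 6/133 | 1.986 | 0.693 | 0.141 | 0.330 | −0.140 | −0.547 | 2.720 | 166 |
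| $^{41}$K-Rb-Rb | 41/87 | 0.644 | 2.80 | 12.7 | 0.805 | −13.5 | −94.3 | 3.261 | −2.45 |

At second order only one new three-body parameter, $\chi_2$, is needed. With $a_{\rm LO}=\pm\bar a\lambda^x$ and $e_k=\chi_k-x\sigma_k$,

$$
a=a_{\rm LO}+e_1+\frac{e_2-e_1^2/2}{a_{\rm LO}}+\dots \tag{27}
$$

Three measured features thus predict all other resonances and minima. Up to logarithms, the relative error is of order $|a|^{-\min(s_1,3)}$, compared with $a^{-2}$ for Eq. (1).

If only $\mathsf M_{00}$ is kept in Eq. (19), the minima follow from the resonances by the half-period shift $n\to n-\frac12$ to all orders. The first violation of this rule is the fractional term in Eq. (22). The sign of $\cos(\pi\nu/2)T(\nu)$ at $\nu=3$ shows that $s_1<3$ exactly when $\phi>\pi/3$, that is, when

$$
\delta<2/\sqrt3-1\approx0.155 .
$$

For all the Li-Cs and Li-Rb systems of Ref. [8], the fractional term therefore precedes the third order.

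That such a power can occur is expected from the counting of Ref. [13]. Equation (22) shows how it enters. It alternates in sign with $n$, and at equal $|a|$ it is $R$ times larger at a minimum than at a resonance. Its overall size $\zeta$ is not universal, but $R$ is, and $R$ grows like $e^{\pi s_0}$. In heavy-heavy-light systems the minima are thus far more sensitive to this short-distance coupling than the resonances are.

## V. Summary

We have reduced the zero-energy Efimov features of a heteronuclear mixture, at every order of short-range EFT, to the two determinant conditions in Eq. (19). Their first order reproduces the relation of Acharya, Ji and Platter for these features, gives its slopes in closed form and explains its empirical identities. The higher orders give new universal relations, including a fractional correction with a universal ratio between the two sides of the Feshbach resonance.

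The derivation of Eq. (19) does not require $H$ to be real. Losses to deep dimers can therefore be included through a complex $\mathsf M$, which moves the roots off the real axis.

Two effects lie outside our treatment. The atom-dimer resonance occurs at nonzero energy, so we have not improved Eq. (1) for $i=*$. Van der Waals tails are not contained in the short-range theory and add further terms from fourth order on. For neutral atoms, Eq. (22) covers all orders below that one.

## Appendix: Construction of $C(\nu)$

Let $h$ be a meromorphic function whose poles are divided into a left set and a right set. Define

$$
X(\nu)=\frac1{2i}\int d\nu'\,\cot\pi(\nu'-\nu)\,h(\nu'). \tag{A1}
$$

The contour runs upward. It keeps the left poles and the points $\nu-1,\nu-2,\dots$ on its left, and the right poles and the points $\nu,\nu+1,\dots$ on its right. The residue at $\nu'=\nu$ gives

$$
X(\nu+1)-X(\nu)=h(\nu).
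$$

Poles of $X$ arise only from pinches. A left pole of $h$ at $y$ produces poles at $y,y-1,\dots$, with the opposite residue. A right pole produces poles at $y+1,y+2,\dots$, with the same residue.

If $h$ grows polynomially along vertical lines, we use the $\nu$-derivative of Eq. (A1), which converges exponentially and has no residues. We then integrate, and add a linear function to satisfy the difference equation. The resulting $X$ has the same pattern of poles and grows polynomially.

**Leading order.** Take $h=T'/T$. Put $-z_j$ and the negative odd integers in the left set, and their mirror images in the right set. By assumption 1, $T$ has a simple pole at every odd integer. The solution $X$ has integer residues, so $C_0=\exp\int X\,d\nu$ is meromorphic. Counting the residues gives the statements about $C_0$ in (a) and (b).

The integral of $T'/T$ along the symmetric contour vanishes. Hence $X\to0$ exponentially at $\pm i\infty$, and $C_0$ tends to nonzero constants there. The ratio $C_0(\nu+1)/[T(\nu)C_0(\nu)]$ has zero logarithmic derivative and tends to one, so $C_0(\nu+1)=T(\nu)C_0(\nu)$. This function is the heteronuclear counterpart of the product of gamma functions in Ref. [11].

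**Higher orders.** Write $C_n=C_0X_n$ with $X_0=1$. Equation (12) becomes

$$
X_n(\nu+1)-X_n(\nu)=-\sum_{m=1}^{n}\frac{u_m(\nu)}{T(\nu)T(\nu-1)\cdots T(\nu-m)}\,X_{n-m}(\nu-m). \tag{A2}
$$

Each term of $u_m$ contains a symbol at most once for each of the points $\nu,\dots,\nu-m$. The poles of $T$ in the denominator therefore cancel all poles of $u_m$. The fraction in Eq. (A2) is regular at the integers and bounded along vertical lines. Its only poles are simple ones at $\pm z_j+l$, with $0\le l\le m$.

We assign the classes $-z_j$ to the left set and the classes $+z_j$ to the right set. By induction, $X_n$ grows polynomially and has only two kinds of poles:

- poles at $-z_j+k$ with $k\le n$;
- simple poles at $z_j+k$ with $k\ge1$.

The first statement follows because the right side of Eq. (A2) has no left pole beyond $-z_j+n$. For the second, the fraction is singular at $z_j+l$ only when $l\le m$, and there $X_{n-m}(\nu-m)$ is regular. The right side thus has only simple poles in that class, at $l\ge0$, and Eq. (A1) moves them to $k\ge1$. These poles are cancelled by the zeros of $C_0$. This proves (a), (b) and (c).

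To prove (d), note that $C$ is regular on the class $+z_j$. The sequences $C(\nu_j+k)$ and $C(\nu_j)c_k$ both satisfy Eq. (10), and they agree at $k=0$. If they differed, the lowest-order part $\Delta_k$ of their difference would obey

$$
\Delta_{k+1}=T(z_j+k)\,\Delta_k,\qquad \Delta_0=0 .
$$

Since $T(z_j+k)$ is finite for all $k$ and nonzero for $k<0$, every $\Delta_k$ vanishes. The two sequences are therefore equal.
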